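\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, fullpage, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\OO}{\mathcal O}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}

\title{Bounding Brauer groups of Kummer surfaces by counting abelian varieties}
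\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the Brauer group, modulo constants, of the Kummer surface of a genus $2$ curve over a number field can be bounded effectively. The proof counts principally polarized abelian varieties of one fixed Faltings height. It needs no isogeny estimate and no computation of a N\'eron--Severi lattice.
\end{abstract}

\maketitle

\section{Introduction}

Manin \cite{Man71} showed how the Brauer group $\Br(X)=\HH^2_{\textnormal{\'et}}(X,\mathbb G_m)$ constrains the rational points of a smooth projective variety $X$ over a number field $k$: they lie in the set $X(\mathbb A_k)^{\Br(X)}$ of adelic points orthogonal to every Brauer class. The constant classes, which form the image $\Br_0(X)$ of $\Br(k)$, impose no condition. A first step towards computing this set is therefore to bound $\Br(X)/\Br_0(X)$.

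For K3 surfaces this quotient is finite by a theorem of Skorobogatov and Zarhin \cite{SZ08}. Hassett, Kresch and Tschinkel \cite{HKT13} made the finiteness effective in degree $2$. Cantoral Farf\'an, Tang, Tanimoto and Visse \cite[Thm.~1.1]{CTTV} gave a more direct algorithm for the Kummer surfaces of genus $2$ curves. We reprove their theorem in the following form, where $h$ is the stable Faltings height, normalized as in \cite{Paz12}.

\begin{theorem}\label{thm:main}
Let $C$ be a smooth projective curve of genus $2$ over a number field $k$, and let $X$ be the Kummer surface of $A=\Jac(C)$. Then
\[
\log\#\frac{\Br(X)}{\Br_0(X)}\leq 2^{25000}\,[k:\Q]^2\max(1,h(A)).
\]
There is an algorithm which, given an equation of $C$, returns an upper bound for the right-hand side, and hence for the order of $\Br(X)/\Br_0(X)$.
\end{theorem}

As noted in \cite[Cor.~1.2]{CTTV}, the results of \cite{KT11} and \cite{PTvL15} turn such a bound into an effective description of $X(\mathbb A_k)^{\Br(X)}$.

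The earlier effective proofs known to us all rest on transcendence theory, through the period theorem of Masser and W\"ustholz. The proof in \cite{CTTV} derives an effective form of Faltings' theorem on endomorphisms from \cite{MW95} and \cite{GR14}, and then studies the N\'eron--Severi lattice separately in each possible rank. Gaudron and R\'emond \cite{GR23} later used the period theorem to bound the Galois invariants in the geometric Brauer group of any abelian variety. The recent proofs of Faltings' theorems by equidistribution, due to Xie and Yang \cite{XY26} and to Yap \cite{Yap26}, are short but give no effective bounds.

The proof below uses neither the period theorem nor Faltings' theorem on endomorphisms, and it has no case distinctions. Put $\Br_1(X)=\ker(\Br(X)\to\Br(\ol X))$, where a bar denotes base change to $\ol k$. The \emph{algebraic part} $\Br_1(X)/\Br_0(X)$ is bounded by an absolute constant. The \emph{transcendental part} $\Br(X)/\Br_1(X)$ is controlled by the Galois invariants in $T\otimes\Q/\Z$, where $T$ is the transcendental lattice of $A$. An invariant element $t$ killed by $n$ defines an endomorphism of $A[n]$. Let $B_t$ be the quotient of $A^2$ by its graph. We put a principal polarization on $B_t^8$ and prove two facts.
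\begin{enumerate}
\item After $t$ is multiplied by a fixed integer, the height of $B_t^8$ is exactly $16h(A)$.
\item At most $13^{4096}$ values of $t$ give the same principally polarized abelian variety.
\end{enumerate}
So it only remains to count points of bounded height and degree in a projective space.

Graphs of endomorphisms and the four squares trick come from Tate \cite{Tat66} and Zarhin \cite{Zar85}, and their combination with heights from Faltings \cite{Fal83}. Quotients by graphs also appear in \cite{MW95} and \cite{CTTV}. Raynaud \cite{Ray85} bounded the height effectively on a whole isogeny class; fact (1) concerns only graphs and has a purely local proof. Brauer classes were used to produce many varieties from one in \cite{LMS14}, for K3 surfaces over finite fields. The step that seems to be new is (2). It follows from a one-line trace identity, and it takes the place of the isogeny estimates.

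The main results we quote are the comparison between the Faltings height and the theta height, Faltings' formula for the change of height under an isogeny, and an extension theorem for finite flat group schemes over a $p$-adic ring. The shorter proof has a price: our bound is exponential in $h(A)$, whereas that of \cite{GR23} is polynomial.

Section~\ref{sec:heights} contains what we need about heights. Sections~\ref{sec:alg} and~\ref{sec:trans} treat the algebraic and transcendental parts. Section~\ref{sec:algorithm} gives the algorithm and an example.

\section{Effective results on Faltings heights}\label{sec:heights}

Let $K\subset\C$ be a number field of degree $d$, with absolute Galois group $\Gamma$, and put
\[
c=(2d)!.
\]
We prove two statements in this section. The first is Northcott's theorem with explicit constants, in the only dimension that we need.

\begin{theorem}\label{thm:count}
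Let $x\geq1$. The principally polarized abelian varieties $Z$ of dimension $32$ over $K$ with $h(Z)\leq16x$ fall into at most $\exp(2^{24721}d^2x)$ isomorphism classes over $\C$.
\end{theorem}

\begin{theorem}\label{thm:graph}
Let $A$ be a semistable abelian variety over $K$, let $n\geq1$, and let $f\in\End_\Gamma(A[n])$. If $G\subset A[n]\times A[n]$ is the graph of $c^2f$, then $h(A^2/G)=2h(A)$.
\end{theorem}

\subsection{Abelian varieties of bounded height}

Let $Z$ be a principally polarized abelian variety of dimension $g$ over $K$. Choose a period matrix $\tau$ and form the point of theta constants
\[
\theta(Z)=\bigl(\theta_m(\tau,0)\bigr)_{m\in\{0,1/2\}^{2g}}\in\mathbb P^{4^g-1}.
\]
It is classical that this point is defined over $K(Z[8])$ and determines the polarized variety $Z_\C$ up to isomorphism (see \cite{Mum66}, \cite[Ch.~V]{Igu72}, \cite[\S2.3]{Paz12}). Its absolute logarithmic Weil height, with the $\ell^2$-norm at the infinite places, does not depend on $\tau$ and is denoted by $h_\Theta(Z)$.

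\begin{theorem}[Bost, David, Pazuki {\cite[Cor.~1.3(1), with $r=2$]{Paz12}}]
With $\kappa=6\cdot4^g\log(4^g)$, one has $|h_\Theta(Z)-\frac12h(Z)|\leq\kappa\log(h_\Theta(Z)+3)$.
\end{theorem}

By concavity, $\kappa\log(y+3)\leq y/2+\kappa\log(2\kappa)$ for $y\geq0$. Setting $\beta_g=2\kappa\log(2\kappa)$, we get
\begin{equation}\label{eq:compare}
h_\Theta(Z)\leq h(Z)+\beta_g,\qquad h(Z)\leq3h_\Theta(Z)+\beta_g.
\end{equation}
Here $\beta_2<3342$ and $\beta_{32}<2^{79}$.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Scale $\theta(Z)$ so that one of its $2^{64}$ coordinates is $1$. Each coordinate then has degree at most $b=8^{4096}d$ and, by \eqref{eq:compare}, height at most $\eta=2^{80}x$. The coefficients of its minimal polynomial over $\Z$ are therefore at most $(2e^\eta)^b$ in absolute value. This leaves at most $b\,(2(2e^\eta)^b+1)^{b+1}\leq\exp(2b^2\eta)$ possibilities for each coordinate, and at most $\exp(2^{65}b^2\eta)=\exp(2^{24721}d^2x)$ for the point.
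\end{proof}

\subsection{Quotients by graphs}

An isogeny $B\to B'$ of semistable abelian varieties over $K$ extends to the identity components of the N\'eron models, with a flat quasi-finite kernel $\cG$. Let $\omega_\cG$ be the pullback of $\Omega^1_{\cG/\OO_K}$ along the zero section. Faltings' formula \cite[Lem.~5]{Fal83} reads
\begin{equation}\label{eq:faltings}
h(B')-h(B)=\tfrac12\log\#\cG(\ol K)-\tfrac1d\log\#\omega_\cG.
\end{equation}
We also use the following local result. The case $e<p-1$, where $s=0$, is due to Raynaud \cite{Ray74}. Another proof, with a different computable $s$, is in \cite[Cor.~2]{VZ12}.

\begin{theorem}[Bondarko \cite{Bon06}]\label{thm:bondarko}
Let $F$ be a finite extension of $\Q_p$ with ramification index $e$, and put $s=\lfloor\log_p(pe/(p-1))\rfloor$. Let $\cH$ and $\cH'$ be finite flat commutative group schemes of $p$-power order over $\OO_F$. For every homomorphism $f\colon\cH_F\to\cH'_F$, the multiple $p^sf$ extends to a homomorphism $\cH\to\cH'$.
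\end{theorem}

If $F$ is a completion of $K$, then $p^s\leq2d$, so $p^s$ divides $c$.

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Let $\cA$ be the identity component of the N\'eron model of $A$, and let $\cG\subset\cA^2$ be the kernel attached to $A^2\to A^2/G$. Apply \eqref{eq:faltings} to this isogeny and to $[n]\colon A\to A$. They have the same degree, and the second does not change the height. So it suffices to show that $\#\omega_\cG=\#\omega_{\cA[n]}$.

This can be checked over $\OO_F$, for each nonarchimedean completion $F$ of $K$. Let $p$ be the residue characteristic. Over $\OO_F$, the identity components $\cG^0$ and $\cH=\cA[n]^0$ are open subgroup schemes, finite and flat of $p$-power order. Their $\ol F$-points are the points of $G$ and of $A[n]$ that reduce to the origin. It is enough to prove that $\cG^0\cong\cH$.

Let $p^a$ be the largest power of $p$ dividing $n$. We first recall why $A[p^a]/\cH_F$ is unramified. The uniformization of semistable abelian varieties \cite[\S4.2]{Ray94} gives $A(\ol F)=\cS(\ol F)/Y$. Here $Y$ is a lattice fixed by inertia, and $\cS$ is an extension of an abelian scheme by a torus over $\OO_F$, with the same formal completion as $\cA$ along the special fibre. Take $P\in\cS(\ol F)$ with $p^aP\in Y$, and take $\sigma$ in the inertia group. Then $\sigma P-P$ is killed by $p^a$, and is integral because $\cS[p^a]$ is finite. Its image in the abelian scheme reduces to zero, since the image of $P$ there is integral. Its reduction is thus a $p$-power torsion point of a torus in characteristic $p$, hence zero. So $\sigma P-P$ maps into $\cH(\ol F)$, as required.

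It follows that $A[p^a]/\cH_F$ is the generic fibre of a finite \'etale group scheme $\cE$. By Theorem~\ref{thm:bondarko}, the map $\cH_F\to\cE_F$ induced by $cf$ extends to $\cH\to\cE$, and it vanishes because $\cH$ is connected. Thus $cf$ preserves $\cH_F$. By the same theorem, $c^2f$ extends to an endomorphism of $\cH$. The graph of this endomorphism and $\cG^0$ are flat closed subschemes of $\cA^2_{\OO_F}$ with the same generic fibre, so they coincide. Hence $\cG^0\cong\cH$.
\end{proof}

\section{Effective bounds for the algebraic part}\label{sec:alg}

For an upper bound one does not need to know the Galois module $\Pic(\ol X)$. The following argument is well known; see for instance \cite{VAV17}.

\begin{theorem}\label{thm:alg}
Every K3 surface $X$ over a number field $k$ satisfies $\#(\Br_1(X)/\Br_0(X))\leq3^{8000}$.
\end{theorem}

\begin{proof}
The group $M=\Pic(\ol X)$ is free of rank at most $20$, and $\Gal(\ol k/k)$ has finite image $\Delta$ in $\GL(M)$. The Hochschild--Serre spectral sequence embeds $\Br_1(X)/\Br_0(X)$ in $\HH^1(k,M)=\HH^1(\Delta,M)$. This group is killed by $m=\#\Delta$, so it is a quotient of $(M/mM)^\Delta$ and has order at most $m^{20}$. By Minkowski's lemma $\Delta$ injects into $\GL(M/3M)$, so $m\leq3^{400}$.
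\end{proof}

\section{Effective bounds for the transcendental part}\label{sec:trans}

In this section $A$ is any principally polarized abelian surface over a number field $k$, and $X$ is its Kummer surface. We prove the following bound.

\begin{theorem}\label{thm:trans}
One has $\log\#(\Br(X)/\Br_1(X))\leq2^{24900}[k:\Q]^2\max(1,h(A))$.
\end{theorem}

Fix an embedding $\ol k\subset\C$, put $K=k(A[12])$, and define $d$, $\Gamma$ and $c$ as in Section~\ref{sec:heights}. Then $d\leq12^{16}[k:\Q]\leq2^{58}[k:\Q]$, and $A_K$ is semistable by Raynaud's criterion \cite[Exp.~IX, Prop.~4.7]{SGA7}. The Galois modules $\Br(\ol X)$ and $\Br(\ol A)$ are isomorphic by \cite[Prop.~1.3]{SZ12}, which gives an injection
\begin{equation}\label{eq:inject}
\Br(X)/\Br_1(X)\hookrightarrow\Br(\ol A)^\Gamma.
\end{equation}

\subsection{The transcendental lattice}

Write $A(\C)=V/\Lambda$. Let $\psi$ be the Riemann form of the polarization, which is alternating and unimodular on $\Lambda$, and let $\dagger$ denote the adjoint with respect to $\psi$. All traces are traces of $\R$-linear maps. The ring $E=\End(\ol A)$ consists of the elements of $\End(\Lambda)$ that are $\C$-linear on $V$. Put
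\[
H=\{t\in\End(\Lambda):t^\dagger=t\},\qquad N=H\cap E,\qquad T=\{t\in H:\Tr(st)=0\text{ for all }s\in N\}.
\]
These are primitive sublattices of $\End(\Lambda)$. The map $t\mapsto\psi(t\,\cdot,\cdot)$ identifies $H$ with $\HH^2(A(\C),\Z)$, which has rank $6$, and $N$ with $\NS(\ol A)$. By positivity of the Rosati involution, the trace form is positive definite on $N$. Hence $H_\Q=N_\Q\oplus T_\Q$, and $T$ has rank at most $5$. Moreover
\begin{equation}\label{eq:orth}
\Tr(\alpha t)=0\qquad\text{for all }\alpha\in E_\Q\text{ and }t\in T_\Q,
\end{equation}
because $\Tr(\alpha t)=\Tr(\alpha^\dagger t)$ and $\alpha+\alpha^\dagger\in N_\Q$.

The Weil pairing is Galois equivariant. So the action of $\Gamma$ on
\[
H/nH\cong\Hom({\textstyle\bigwedge^2}A[n],\mu_n)=\HH^2_{\textnormal{\'et}}(\ol A,\mu_n)
\]
is by conjugation inside $\End(A[n])$. Passing to the limit makes $H_\Q/H$ a $\Gamma$-module, and the Kummer sequence gives an isomorphism of $\Gamma$-modules
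\[
\Br(\ol A)\cong H_\Q/(H+N_\Q).
\]
The action of $\Gamma$ on $N$ has finite image and is trivial on $N/3N\subset\End(A[3])$, so it is trivial by Minkowski's lemma. Conjugation preserves traces, so $\Gamma$ preserves $T\otimes\widehat\Z$. Thus $T_\Q/T$ is a submodule of $H_\Q/H$, and we set
\[
D=(T_\Q/T)^\Gamma.
\]
The next lemma removes the need for a separate bound on the discriminant of $N$. For related links between discriminants and Brauer groups, see \cite{CC20} and \cite{OSZ21}.

\begin{lemma}\label{lem:reduce}
If $D$ has finite order $m$, then $\#\Br(\ol A)^\Gamma\leq m^{10}$.
\end{lemma}

\begin{proof}
The map $T_\Q/T\to\Br(\ol A)$ is equivariant and surjective. An element of its kernel is represented in $H_\Q/H$ by an element of $N_\Q$, so it is invariant and lies in $D$. Now suppose that $t\in T_\Q/T$ maps to $\Br(\ol A)^\Gamma$. Then $\sigma t-t\in D$ for all $\sigma\in\Gamma$. Hence $mt\in D$, and $m^2t=0$. There are at most $m^{10}$ such $t$.
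\end{proof}

\subsection{A family of principally polarized abelian varieties}

This subsection takes place over $\C$. Fix an integer $n\geq1$. For $t\in\frac1nT$ consider the complex torus
\[
B_t=V^2/\{(x,y+tx):x,y\in\Lambda\},
\]
which depends only on $t$ modulo $T$. Let $t$ act diagonally on $V^8$, and define an $\R$-linear automorphism of $V^{16}=V^8\oplus V^8$ by $g_t(x,y)=(x,y+tx)$. Then $g_sg_t=g_{s+t}$ and
\[
B_t^8=V^{16}/L_t,\qquad\text{where }L_t=g_t\Lambda^{16}.
\]
Note that $L_s=L_t$ if and only if $s-t$ preserves $\Lambda$, that is, $s-t\in T$.

We polarize these tori by a form of Zarhin's trick. Write $n^2-1$ as a sum of four squares. Multiplication by the corresponding quaternion is an integer $4\times4$ matrix $q$ with $q^{\top}q=n^2-1$. The $8\times8$ matrix $Q=\left(\begin{smallmatrix}0&q\\-q^{\top}&0\end{smallmatrix}\right)$ then satisfies $Q^{\top}=-Q$ and $Q^{\top}Q=n^2-1$. Denote the product form on $V^8$ again by $\psi$, and define a form on $V^{16}$ by
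\begin{align*}
\Psi\bigl((x,y),(x',y')\bigr)&=\psi(x+Qy,x'+Qy')+\psi(y,y')\\
&=\psi(x,x')+\psi(x,Qy')+\psi(Qy,x')+\psi(ny,ny').
\end{align*}
It does not depend on $t$.

\begin{lemma}\label{lem:polarization}
For every $t\in\frac1nT$, the form $\Psi$ is a principal polarization of $B_t^8$.
\end{lemma}

\begin{proof}
The first expression shows that $\Psi$ is a principal polarization of $V^{16}/\Lambda^{16}$. As $\det g_t=1$, we only have to check that $\Psi$ is integral on $L_t$. Let $x,y,x',y'\in\Lambda^8$, and replace $y,y'$ by $y+tx$, $y'+tx'$ in the second expression. Since $nt$ preserves $\Lambda$, the result is an integer plus $\psi(x,Qtx')+\psi(Qtx,x')$. This sum vanishes because $(Qt)^\dagger=tQ^{\top}=-Qt$.
\end{proof}

Write $Z_t$ for the principally polarized abelian variety $(B_t^8,\Psi)$, which has dimension $32$.

\begin{lemma}\label{lem:fibres}
The map sending $t\in\frac1nT/T$ to the isomorphism class of $Z_t$ has fibres of size at most $13^{4096}$.
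\end{lemma}

\begin{proof}
An isomorphism $Z_s\to Z_t$ is a $\C$-linear automorphism $u$ of $V^{16}$ that preserves $\Psi$ and maps $L_s$ onto $L_t$. It preserves $\Lambda_\Q^{16}$, so it is a $16\times16$ matrix $(u_{a,b})$ with entries in $E_\Q$. By \eqref{eq:orth},
\[
\Tr(g_{-t}\,u\,g_s)=\Tr(u\,g_{s-t})=\Tr(u)+\sum_{a=1}^8\Tr\bigl(u_{a,8+a}(s-t)\bigr)=\Tr(u).
\]
But $g_{-t}\,u\,g_s$ preserves $\Lambda^{16}$. Therefore $\Tr(u)$ is an integer.

Now let $t_1,\dots,t_r$ be distinct elements of one fibre, and choose isomorphisms $u_j\colon Z_{t_1}\to Z_{t_j}$. The $u_j$ are distinct, because the lattices $u_jL_{t_1}=L_{t_j}$ are. They are isometries of the $64$-dimensional Euclidean space $V^{16}$, whose metric is given by the polarization $\Psi$. For the Hilbert--Schmidt norm on $\End_\R(V^{16})\cong\R^{4096}$, we thus have
\[
\|u_j\|=8,\qquad\|u_i-u_j\|^2=128-2\Tr(u_ju_i^{-1}).
\]
The last trace is an integer, since $u_ju_i^{-1}$ is an isomorphism $Z_{t_i}\to Z_{t_j}$. Hence $\|u_i-u_j\|\geq\sqrt2$ for $i\neq j$. The open balls of radius $1/\sqrt2$ about the $u_j$ are disjoint and lie in a ball of radius $8+1/\sqrt2$. Comparing volumes gives $r\leq(8\sqrt2+1)^{4096}<13^{4096}$.
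\end{proof}

\subsection{Counting the invariant classes}

Let $D[n]=(\frac1nT/T)^\Gamma$ be the $n$-torsion subgroup of $D$.

\begin{lemma}\label{lem:height}
If the class of $t\in\frac1nT$ lies in $c^2D[n]$, then $Z_t$ is defined over $K$ as a polarized abelian variety, and $h(Z_t)=16h(A)$.
\end{lemma}

\begin{proof}
By hypothesis, $nt$ acts on $A[n]=\frac1n\Lambda/\Lambda$ as $c^2f$ for some $f\in\End_\Gamma(A[n])$. The map $(x,y)\mapsto(nx,y)$ induces an isogeny $\phi\colon A^2\to B_t$ with kernel
\[
\{(x/n,\,y+tx):x,y\in\Lambda\}/\Lambda^2,
\]
which is the graph of $c^2f$. So $B_t$ and $\phi$ are defined over $K$, and Theorem~\ref{thm:graph} gives $h(Z_t)=8h(B_t)=16h(A)$.

The pullback of $\Psi$ under $\phi\times\dots\times\phi\colon A^{16}\to B_t^8$ is also the pullback of the product polarization of $A^{16}$ under the integer matrix $(x,y)\mapsto(nx+Qy,y)$. It is therefore defined over $K$. A polarization is determined by its pullback under an isogeny, so $\Psi$ is defined over $K$ as well.
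\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
Put $x=\max(1,h(A))$. Lemmas~\ref{lem:fibres} and~\ref{lem:height} and Theorem~\ref{thm:count} give
\[
\#\bigl(c^2D[n]\bigr)\leq13^{4096}\exp(2^{24721}d^2x).
\]
The kernel of multiplication by $c^2$ on $T_\Q/T$ has order at most $c^{10}$, and $\log c\leq4d^2$. Hence $\log\#D[n]\leq2^{24722}d^2x$. This holds for every $n$, so the same bound holds for $\log\#D$. By \eqref{eq:inject} and Lemma~\ref{lem:reduce},
\[
\log\#\frac{\Br(X)}{\Br_1(X)}\leq10\cdot2^{24722}d^2x\leq2^{24900}[k:\Q]^2x.\qedhere
\]
\end{proof}

\section{The algorithm and an example}\label{sec:algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequality follows from Theorems~\ref{thm:alg} and~\ref{thm:trans}. It remains to bound $h(A)$ in terms of an equation of $C$.

Present $C$ as a double cover of the line, unramified at infinity. After rescaling the coordinate, its equation is $ay^2=P(x)$, with $a\in k^\times$ and $P\in\OO_k[x]$ monic of degree $6$. Choose an integer $R$ such that every conjugate of every coefficient of $P$ has absolute value at most $R-1$. The roots $a_1,\dots,a_6$ of $P$ are algebraic integers, and by Cauchy's bound all their conjugates have absolute value at most $R$.

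Six of the sixteen coordinates of $\theta(A)$ vanish. The other ten correspond to the partitions of $\{1,\dots,6\}$ into two triples $S$ and $S'$. By Thomae's formula \cite[Ch.~IIIa, \S8]{Mum84}, their fourth powers are, up to one common factor,
\[
\pm\prod_{i<j\text{ in }S}(a_i-a_j)\prod_{i<j\text{ in }S'}(a_i-a_j).
\]
So these ten coordinates can be taken to be algebraic integers whose conjugates have absolute value at most $(2R)^{3/2}$. Thus $h_\Theta(A)\leq\frac32\log(2R)+\frac12\log10$, and \eqref{eq:compare} gives $h(A)\leq3350+5\log R$. The algorithm computes $R$ and returns the bound
\[
\#\frac{\Br(X)}{\Br_0(X)}\leq\exp\Bigl(2^{25000}[k:\Q]^2\,(3350+5\log R)\Bigr).\qedhere
\]
\end{proof}

For the curve $y^2=x^6+x^3+x+1$ over $\Q$, which is the example treated in \cite{CTTV}, one can take $R=2$. The formula then gives $\#(\Br(X)/\Br_0(X))<10^{10^{7529}}$.

\end{document}
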